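\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pdet}{\pi_{\mathrm{det}}}
\newcommand{\psto}{\pi_{\mathrm{sto}}}

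\begin{document}

\title[A short proof for the stochastic $p$-Stokes system]{A short proof of temporal regularity for the symmetric stochastic $p$-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wichmann's regularity theorems for the symmetric stochastic $p$-Stokes system. It rests on two arguments.

First, one estimate for the dyadic oscillations of a stochastic integral controls the stochastic pressure, the velocity and the non-linear gradient. It reaches the limiting order $-1/2$ for the pressure, and it needs no logarithmic moment for the velocity.

Second, a weak solution is shown to be strong by applying It\^o's formula to the energy of an explicit moving average. This requires a boundary condition on the noise, which is implicit in the original proof and is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
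Fix a bounded $C^2$-domain $\cO\subset\R^n$, a time interval $I=(0,T)$ and parameters $p\in(1,\infty)$, $\kappa\ge0$. We consider a random velocity $u$ and a mean-value free pressure $\pi$ governed by
\begin{subequations}\label{eq:system}
\begin{alignat}{2}
\dd u+\big(\nabla\pi-\Div S(\varepsilon u)\big)\dd t&=G(u)\dd W\quad&&\text{in }I\times\cO,\label{eq:momentum}\\
\Div u&=0&&\text{in }I\times\cO,\\
u&=0&&\text{on }I\times\partial\cO,\\
u(0)&=u_0&&\text{in }\cO.
\end{alignat}
\end{subequations}
Here $\varepsilon u$ is the symmetric part of $\nabla u$. The force $G(u)\dd W=\sum_j g_j(\cdot,u)\dd\beta^j$ is driven by independent Brownian motions $\beta^j$. The stress, the non-linear gradient and the energy are given by
\[
S(P)=(\kappa+\abs P)^{p-2}P,\quad V(P)=(\kappa+\abs P)^{\frac{p-2}2}P,\quad
\cJ(v)=\int_\cO\int_0^{\abs{\varepsilon v}}(\kappa+s)^{p-2}s\dd s\dd x.
\]
We write $\Pi$ for the Helmholtz--Leray projection and $Av=-\Pi\Div S(\varepsilon v)$.

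The system models a slowly moving power-law fluid. Its temporal regularity was determined by Wichmann \cite{Wic22}. Our aim is a simpler proof of the four main theorems of that paper.

\subsection{Existence}
Weak solutions are provided by the classical theory of monotone stochastic equations \cite{KR81,LR15}. For the model with convection see Breit \cite{Bre15}.

Strong solutions are harder to obtain. Formally they come from It\^o's formula for $\cJ(u)$, but this formula is not available for weak solutions, and orthogonal Galerkin projections need not respect $\cJ$. Gess \cite{Ges12} solved this problem for general gradient flows. He uses non-linear best approximations adapted to the energy, identifies the limit of the drift, and reaches multiplicative noise by a fixed point argument. In \cite{Wic22} his six hypotheses are checked, and his proof is then revisited to bring the supremum in time inside the expectation.

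\subsection{Regularity}
Brownian paths lie in $B^{1/2}_{\Phi_2,\infty}$, where $\Phi_2(t)=e^{t^2}-1$, by results of Ciesielski \cite{Cie93} and Hyt\"onen and Veraar \cite{HV08}. Ondrej\'at and Veraar \cite{OV20} extended this to stochastic integrals. Wichmann transferred their theorem to the $p$-Laplace system \cite{Wic21} and to \eqref{eq:system} \cite{Wic22}, going beyond the orders below $1/2$ studied by Breit and Hofmanov\'a \cite{BH16}. His treatment of the pressure uses the Bogovskii operator on negative Sobolev spaces and the Fourier description of Besov spaces. Discrete counterparts are derived in \cite{LW23}.

\subsection{Main results}
The following theorems correspond, in the same order, to those of \cite[Section~1.3]{Wic22}. The initial datum is always $\cF_0$-measurable.

\subsubsection{Weak solutions and the pressure}
\begin{theorem}\label{thm:weak}
Let $p\in(1,\infty)$, $q\in[1,\infty)$ and $u_0\in L^q_\omega L^2_{\Div}$, and let Assumption~\ref{ass:weak} hold. Then \eqref{eq:system} has exactly one weak solution $(u,\pi)$, and
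\begin{subequations}
\begin{equation}\label{eq:weak}
\E\Big[\sup_{t\in I}\norm{u(t)}_{L^2_x}^q+\Big(\int_I\cJ(u)\dd t\Big)^{q/2}\Big]\lesssim\E\norm{u_0}_{L^2_x}^q+1.
\end{equation}
The pressure splits as $\pi=\pdet+\psto$, where
\begin{equation}\label{eq:pressure}
\E\Big[\norm{\pdet}_{L^{p'}_tL^{p'}_x}^{p'q/2}+\norm{\psto}_{B^{-1/2}_{\Phi_2,\infty}W^{1,2}_x}^q\Big]\lesssim\E\norm{u_0}_{L^2_x}^q+1.
\end{equation}
\end{subequations}
In particular, \eqref{eq:pressure} holds with $B^{-1/2-\delta}_{s,r}$ in place of $B^{-1/2}_{\Phi_2,\infty}$ for all $s,r\in(1,\infty)$ and $\delta>0$.
\end{theorem}
The last sentence is the estimate of \cite{Wic22}. The norm bound on the exponential scale is left open in Section~3.4 of that paper.

\subsubsection{Strong solutions and the velocity}
\begin{theorem}\label{thm:strong}
Let $p\ge2$ and $q\in[1,\infty)$, and let Assumptions~\ref{ass:weak} and~\ref{ass:strong} hold. Suppose that $u_0$ takes values in $W^{1,p}_{0,x}\cap L^2_{\Div}$ and that $\cJ(u_0)\in L^q_\omega$. Then the weak solution is strong if and only if
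\begin{equation}\label{eq:bc}
\Pi g_j\big(\cdot,u(t)\big)\in W^{1,p}_{0,x}\quad\text{for all $j$ and almost all $(\omega,t)$.}
\end{equation}
In this case
\begin{equation}\label{eq:strong}
\E\Big[\Big(\sup_{t\in I}\cJ\big(u(t)\big)+\norm{Au}_{L^2_tL^2_x}^2\Big)^q\Big]\lesssim\E\big[\cJ(u_0)^q\big]+1.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:bc}
Condition \eqref{eq:bc} holds if each map $v\mapsto\Pi g_j(\cdot,v)$ sends $W^{1,p}_{0,x}\cap L^2_{\Div}$ into $W^{1,p}_{0,x}$. This property is not among the printed hypotheses of \cite{Wic22}. It is used in Section~4.3 there, when $\Pi g_j(\cdot,v)$ is inserted into an estimate for elements of $W^{1,p}_{0,x}$.

It cannot be omitted. On the unit ball with $n\ge2$, take $g_1(x,v)=(-x_2,x_1,0,\dots,0)$ and $g_j=0$ for $j\ge2$. Then $\Pi g_1=g_1$ and $\varepsilon g_1=0$, so both assumptions hold, but \eqref{eq:bc} fails. Thus Theorem~\ref{thm:strong} gives the conclusion of \cite{Wic22} in every case in which it is true. The necessity of such a condition was recently shown for the two-dimensional Navier--Stokes equations in \cite{NS26}.
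\end{remark}

\begin{theorem}\label{thm:velocity}
Let $p\in(1,\infty)$ and let Assumption~\ref{ass:weak} hold. Every strong solution satisfies
\[
\norm{u}_{L^2_\omega B^{1/2}_{\Phi_2,\infty}L^2_x}\lesssim\norm{u}_{L^2_\omega L^\infty_tL^2_x}+\norm{Au}_{L^2_\omega L^2_tL^2_x}+1.
\]
In particular, the same bound holds with $B^{1/2}_{r,\infty}$ on the left for every $r\in[1,\infty)$.
\end{theorem}
This contains both parts of the corresponding theorem in \cite{Wic22}, whose exponential estimate needs an $L^2\log L$ moment of $\norm u_{L^\infty_tL^2_x}$.

\begin{theorem}\label{thm:gradient}
Let $p\ge2$ and let Assumption~\ref{ass:strong} hold. Every strong solution with $\cJ(u)\in L^1_\omega L^\infty_t$ satisfies
\[
\norm{V(\varepsilon u)}_{L^2_\omega B^{1/2}_{2,\infty}L^2_x}^2\lesssim\norm{Au}_{L^2_\omega L^2_tL^2_x}^2+\E\Big[\sup_{t\in I}\cJ\big(u(t)\big)\Big]+1.
\]
\end{theorem}

\subsection{Method}
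The main simplification concerns Theorem~\ref{thm:strong}. Let $M$ be the martingale part of the weak solution. We average $u-M$ in time with an exponential kernel and add $M$ back. The result $y$ is a semimartingale in the energy space, so It\^o's formula applies to $\cJ(y)$. The difference $u-y$ contains no noise, and one use of monotonicity gives \eqref{eq:strong} for all $q$. We solve no approximate non-linear equation and identify no non-linear limit.

The exponential average goes back to Landes \cite{Lan81}, and it gives energy estimates for deterministic flows in \cite{BDM14}. Comparison processes driven by the same noise are familiar from stochastic variational inequalities \cite{BR13}. We have not seen the two combined for the present purpose.

All temporal estimates come from Lemma~\ref{lem:osc}. Its first step is the martingale difference argument of \cite{OV20}, applied to oscillations. Its second step is a truncation in the manner of Lenglart \cite{Len77}. The stochastic pressure is then a Young integral \cite{You36}. Section~\ref{sec:temporal} is a condensed, pathwise form of the arguments in \cite{Wic21,Wic22}.

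We use neither the theorems of \cite{Ges12,OV20} nor any statement of \cite{Wic22}. The Bogovskii operator, Fourier analysis and shifted $N$-functions do not appear. We quote only the standard facts stated in Section~\ref{sec:setup} and, as \cite{Wic22} does, the classical existence theorem for monotone equations.

\subsection{Outline}
Section~\ref{sec:setup} collects the tools and proves the oscillation estimate. Section~\ref{sec:weak} treats weak solutions, Section~\ref{sec:strong} strong solutions, and Section~\ref{sec:temporal} their regularity in time. Appendix~\ref{app} compares oscillations with Besov norms.

\section{Mathematical setup}\label{sec:setup}
We work on a stochastic basis $(\Omega,\cF,(\cF_t),\PP)$ satisfying the usual conditions. The subscripts $\omega,t,x$ refer to $\Omega$, $I$ and $\cO$. The constants in $\lesssim$ and $\eqsim$ may depend on $\cO$, $T$, $\kappa$, the exponents and the constants in the assumptions on $G$. An unmarked norm $\norm\cdot$ or product $(\cdot,\cdot)$ is that of $L^2_x$.

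\subsection{Function spaces}
Let $E$ be a Banach space and $\tau_hf(t)=f(t+h)-f(t)$ for $0<t<T-h$. For a Young function $\Phi$ and $\alpha\in(0,1)$ put
\[
\norm f_{B^\alpha_{\Phi,r}E}=\norm f_{L^\Phi_tE}+\big\lVert h^{-\alpha}\norm{\tau_hf}_{L^\Phi(0,T-h;E)}\big\rVert_{L^r(I,\mathrm{d}h/h)},
\]
where $L^\Phi$ carries the Luxemburg norm. We write $B^\alpha_{s,r}$ if $\Phi(t)=t^s$. As in \cite{Wic22}, negative orders are defined by duality. For a Hilbert space $E$, and with $\Phi_2^*$ the conjugate of $\Phi_2$,
\[
B^{-\alpha}_{s,r}E=\big(B^\alpha_{s',r'}E'\big)',\qquad B^{-1/2}_{\Phi_2,\infty}E=\big(B^{1/2}_{\Phi_2^*,1}E'\big)'.
\]
For $s\in(1,\infty)$ we have $L^{\Phi_2}_t\hookrightarrow L^s_t$ and $L^{s'}_t\hookrightarrow L^{\Phi_2^*}_t$. With H\"older's inequality in $h$, the latter gives $B^{1/2+\delta}_{s',r'}\hookrightarrow B^{1/2}_{\Phi_2^*,1}$. This proves the last sentences of Theorems~\ref{thm:weak} and~\ref{thm:velocity}. For non-separable path spaces, the notation $L^q_\omega$ refers to moments of the norm.

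Let $h_k=2^{-k}T$ and $I_{k,i}=[ih_k,(i+1)h_k)$ for $k\ge0$ and $0\le i<2^k$. For $f\in C(\bar I;E)$ and $t\in I_{k,i}$ let $\osc_kf(t)$ be the diameter of $f(I_{k,i})$. Set
\[
\Osc_E(f)=\sup_{k\ge0}h_k^{-1/2}\norm{\osc_kf}_{L^{\Phi_2}(I)}.
\]
The following deterministic lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:besov}
Let $f\in C(\bar I;E)$ with $f(0)=0$.
\begin{enumerate}
\item[(a)] We have $\norm f_{B^{1/2}_{\Phi_2,\infty}E}\lesssim\Osc_E(f)$.
\item[(b)] If $E$ is a Hilbert space, then the distribution $\partial_tf$ extends to an element of $B^{-1/2}_{\Phi_2,\infty}E$ with norm $\lesssim\Osc_E(f)$.
\end{enumerate}
\end{lemma}

\subsection{Solenoidal fields and the Helmholtz decomposition}
Let $H=L^2_{\Div}$ be the space of divergence-free $L^2_x$-fields with zero normal trace. Let $\Pi$ be the orthogonal projection onto $H$ and $\Pi^\perp=\mathrm{id}-\Pi$. Put
\[
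X=W^{1,p}_{0,x}\cap H,\qquad\norm v_X=\norm{\varepsilon v}_{L^p_x}+\norm v.
\]
The following facts are classical, see \cite{AG94,Gal11,Gri85}.
\begin{enumerate}
\item[(F1)] (Korn) On $W^{1,p}_{0,x}$ we have $\norm v_{W^{1,p}_x}\lesssim\norm{\varepsilon v}_{L^p_x}$. If $p\ge2$, $v\in L^2_x$ and $\varepsilon v\in L^p_x$, then $v\in W^{1,p}_x$ and $\norm v_{W^{1,p}_x}\lesssim\norm{\varepsilon v}_{L^p_x}+\norm v$.
\item[(F2)] (Density) Smooth, compactly supported, divergence-free fields are dense in $X$ and in $H$.
\item[(F3)] (Trace) On $W^{1,2}_x$ we have $\norm v_{L^2(\partial\cO)}^2\lesssim\norm v\,\norm v_{W^{1,2}_x}$.
\item[(F4)] (Helmholtz) There is a bounded linear map $\mathcal P:L^2_x\to W^{1,2}_x$ with mean-value free range such that $\Pi^\perp=\nabla\mathcal P$.
\item[(F5)] (Neumann problem) The inverse $\mathcal N$ of the Neumann Laplacian is bounded from the mean-value free functions in $L^p_x$ to $W^{2,p}_x$. For $\xi\in C^\infty_0(\cO)$ we have $\Pi^\perp\xi=\nabla\mathcal N\Div\xi$.
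\end{enumerate}
Only (F5) needs more than a Lipschitz boundary. For $p\ge2$, (F1) gives $\norm v_X\eqsim\norm{\varepsilon v}_{L^p_x}$, so $X$ is isomorphic to a closed subspace of $L^p_x$.

\subsection{Monotonicity and the energy}
We use the Gelfand triple $X\hookrightarrow H\hookrightarrow X'$. The precise meaning of $A:X\to X'$ is
\[
\langle Av,\xi\rangle=\int_\cO S(\varepsilon v):\varepsilon\xi\dd x=D\cJ(v)[\xi].
\]
Since $\cJ$ is convex and $\cJ(0)=0$, the continuous map $A$ is monotone and $\langle Av,v\rangle\ge\cJ(v)$. The formulas for $\cJ$ and $S$ give
\begin{equation}\label{eq:growth}
1+\cJ(v)\eqsim1+\norm{\varepsilon v}_{L^p_x}^p,\qquad
\norm{Av}_{X'}\le\norm{S(\varepsilon v)}_{L^{p'}_x}\lesssim\big(1+\cJ(v)\big)^{1-1/p}.
\end{equation}

Now let $p\ge2$. The derivative $DS(P)$ is symmetric and continuous in $P$, and its eigenvalues lie between $(\kappa+\abs P)^{p-2}$ and $(p-1)(\kappa+\abs P)^{p-2}$. By continuity of superposition operators, $\cJ\in C^2(X)$. H\"older's inequality yields
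\begin{equation}\label{eq:hessian}
0\le D^2\cJ(v)[\xi,\xi]\lesssim\big(1+\cJ(v)\big)^{1-2/p}\norm\xi_X^2.
\end{equation}
Moreover, $\abs{DV(P)}\lesssim(\kappa+\abs P)^{(p-2)/2}$. We integrate these bounds along the segment from $P$ to $Q$. On a quarter of this segment the modulus is at least $\frac12\max(\abs P,\abs Q)$. With $\mu=(\kappa+\abs P+\abs Q)^{p-2}$ we obtain the well-known relations
\begin{gather*}
\abs{V(P)-V(Q)}^2\lesssim\mu\abs{P-Q}^2\lesssim\big(S(P)-S(Q)\big):(P-Q),\\
\abs{S(P)-S(Q)}\lesssim\mu\abs{P-Q}.
\end{gather*}
By Young's inequality there are $c_1,c_2>0$ such that, for all matrices $P,Q,R$,
\begin{equation}\label{eq:pointwise}
\abs{V(P)-V(Q)}^2\le c_1\big(S(P)-S(Q)\big):(P-Q-R)+c_2\,\mu\abs R^2.
\end{equation}

\subsection{Stochastic integrals}
Let $E$ be a separable Hilbert space, or let $E=X$ with $p\ge2$. Let $b=(b_j)$ be progressively measurable with paths in $L^2_t\ell^2(E)$. Then $\cI(b)=\sum_j\int_0^\cdot b_j\dd\beta^j$ is a continuous local martingale in $E$, and $\cI$ commutes with bounded linear maps. Besides scalar stochastic calculus we use two facts.
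\begin{enumerate}
\item[(S1)] (Burkholder--Davis--Gundy inequality \cite{Sei10}) For $m\ge3$,
\[
\norm{\cI(b)}_{L^m_\omega L^\infty_tE}\le c_E\sqrt m\,\norm b_{L^m_\omega L^2_t\ell^2(E)}.
\]
\item[(S2)] (It\^o's formula \cite[Theorem~2.4]{BNVW08}) Let $y=y(0)+\int_0^\cdot a\dd s+\cI(b)$, where $y(0)$ is $\cF_0$-measurable and $a$ is progressively measurable with paths in $L^1_tE$. For $F\in C^2(E)$,
\[
\dd F(y)=\Big(DF(y)[a]+\frac12\sum_jD^2F(y)[b_j,b_j]\Big)\dd t+\sum_jDF(y)[b_j]\dd\beta^j.
\]
\end{enumerate}
Measurability causes no difficulty when we pass to a smaller space. If one separable Banach space is continuously embedded in another, then its Borel sets are Borel in the larger one.

\begin{lemma}[Oscillation estimate]\label{lem:osc}
Let $q\in[1,\infty)$ and $\sigma=\esssup_{t\in I}\norm{b(t)}_{\ell^2(E)}$. Then
\[
\E\big[\Osc_E(\cI(b))^q\big]\lesssim\E[\sigma^q].
\]
\end{lemma}
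\begin{proof}
For integers $m\ge m_0:=\lceil q\rceil+2$ define
\[
Y_m=\sup_kh_k^{-1/2}\Big(\frac1T\int_I\big(\osc_k\cI(b)\big)^m\dd t\Big)^{1/m},\qquad Y=\sup_{m\ge m_0}\frac{Y_m}{\sqrt m}.
\]
Suppose that $g\ge0$ satisfies $\frac1T\int_Ig^m\le m^{m/2}$ for all $m\ge m_0$. By Jensen's inequality, $\frac1T\int_Ig^{2j}\le(2jm_0)^j$ for all $j\ge1$. Hence $\int_I\Phi_2(g/c)\le T\sum_{j\ge1}(2em_0/c^2)^j\le1$ for a large constant $c$. This shows $\Osc_E(\cI(b))\lesssim Y$, and it remains to bound $\E[Y^q]$.

\emph{Step 1: a single moment.} Assume that $\sigma$ is bounded. Let $\eta_{k,i}$ be the value of $(h_k^{-1/2}\osc_k\cI(b))^m$ on $I_{k,i}$, so that $Y_m^m=\sup_k2^{-k}\sum_i\eta_{k,i}$. We apply (S1) to $1_\Gamma1_{I_{k,i}}b$ for $\Gamma\in\cF_{ih_k}$, with the exponents $m$ and $2m$. With $\gamma=(3c_E\sqrt m)^m$ this gives
\[
\bar\eta_{k,i}:=\E[\eta_{k,i}\mid\cF_{ih_k}]\le\gamma\,\E[\sigma^m\mid\cF_{ih_k}],\qquad
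\norm{\eta_{k,i}}_{L^2_\omega}\le\gamma\norm{\sigma^m}_{L^2_\omega}.
\]
Consequently,
\[
Y_m^m\le\gamma\sup_{k,i}\E[\sigma^m\mid\cF_{ih_k}]+\sum_{k\ge0}\Big|2^{-k}\sum_i(\eta_{k,i}-\bar\eta_{k,i})\Big|.
\]
For fixed $k$, the $2^k$ terms of the inner sum are martingale differences, hence orthogonal. Together with Doob's inequality this yields
\[
\norm{Y_m^m}_{L^2_\omega}\le\Big(2+\sum_{k\ge0}2^{-k/2}\Big)\gamma\norm{\sigma^m}_{L^2_\omega}\le2^m\gamma\norm{\sigma^m}_{L^2_\omega}.
\]
Thus, with $c_0=6c_E$,
\begin{equation}\label{eq:moment}
\E[Y_m^{2m}]\le(c_0\sqrt m)^{2m}\,\E[\sigma^{2m}].
\end{equation}

\emph{Step 2: all moments at once.} For $\lambda>0$, replace $b(t)$ by $0$ whenever its norm exceeds $\lambda$. The new integrand is bounded by $\min(\sigma,\lambda)$. Its integral agrees with $\cI(b)$ almost surely on $\{\sigma\le\lambda\}$. We apply \eqref{eq:moment} and Markov's inequality to it, and obtain
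\begin{align*}
\PP(Y>2c_0\lambda)&\le\PP(\sigma>\lambda)+\sum_{m\ge m_0}4^{-m}\,\E\big[\min(1,\sigma/\lambda)^{2m}\big]\\
&\le2\,\E\big[\min(1,\sigma/\lambda)^{2q}\big].
\end{align*}
Since $\int_0^\infty q\lambda^{q-1}\min(1,\sigma/\lambda)^{2q}\dd\lambda=2\sigma^q$, it follows that $\E[Y^q]\le4(2c_0)^q\,\E[\sigma^q]$.
\end{proof}

\section{Weak solutions and the regularity of their pressure}\label{sec:weak}

\subsection{Weak solutions}
We regard $G(v)$ as the sequence $(g_j(\cdot,v))_j$. From now on we write
\[
b=\Pi G(u),\qquad M=\cI(b),\qquad w=u-M.
\]

\begin{definition}\label{def:weak}
A pair $(u,\pi)$ is a weak solution of \eqref{eq:system} if $u$ is adapted and the following hold almost surely.
\begin{enumerate}
\item We have $u\in C(\bar I;H)\cap L^p_tX$ and $G(u)\in L^2_t\ell^2(L^2_x)$, and in $X'$
\begin{equation}\label{eq:u}
u(t)=u_0-\int_0^tAu\dd s+M(t)\qquad\text{for all }t\in\bar I.
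\end{equation}
\item The pressure $\pi$ is a distribution on $I$ with values in the mean-value free functions of $L^1_x$. For all $\xi\in C^\infty_0(I\times\cO)$,
\begin{equation}\label{eq:pi}
\langle\pi,\Div\xi\rangle=\int_I\int_\cO S(\varepsilon u):\nabla\Pi^\perp\xi+\cI\big(G(u)\big)\cdot\partial_t\Pi^\perp\xi\dd x\dd t.
\end{equation}
\end{enumerate}
\end{definition}

By (F2), these are the equations of \cite[Section~3.1]{Wic22}. We do not build moment conditions into the definition. Those required in \cite{Wic22} follow from Theorem~\ref{thm:weak} with $q=2$.

Since $\Pi\xi$ need not vanish on $\partial\cO$, the pressure in \eqref{eq:pi} can differ by a harmonic term from the one obtained by testing \eqref{eq:momentum} with $\xi$ itself. We keep the convention of \cite{Wic22}.

\subsection{The condition on the noise}
\begin{assumption}\label{ass:weak}
The map $G:H\to\ell^2(L^2_x)$ is Lipschitz continuous. In particular, $\norm{G(v)}_{\ell^2(L^2_x)}\lesssim1+\norm v$.
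\end{assumption}

\subsection{Proof of Theorem~\ref{thm:weak}}
We use the following classical theorem, see \cite{KR81} and \cite[Theorem~4.2.4]{LR15}. Let $X\hookrightarrow H\hookrightarrow X'$ be a Gelfand triple with $X$ reflexive. Let $A:X\to X'$ be continuous and monotone with
\[
\norm v_X^p\lesssim\langle Av,v\rangle+\norm v^2+1,\qquad\norm{Av}_{X'}\lesssim1+\norm v_X^{p-1},
\]
and let the noise coefficient be Lipschitz from $H$ to $\ell^2(H)$. Then \eqref{eq:u} has a solution for every $u_0\in L^2_\omega H$. Moreover, It\^o's formula for the squared $H$-norm holds for solutions and for their differences.

\emph{Step 1: the velocity.} The hypotheses hold by \eqref{eq:growth}; for $p<2$ we also use $\norm v^p\le1+\norm v^2$. For general $u_0$ we solve the equation with the data $1_{\Omega_k}u_0$, where $\Omega_k=\{k\le\norm{u_0}<k+1\}\in\cF_0$, and use the $k$-th solution on $\Omega_k$.

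Let $u$ and $\tilde u$ be two solutions. By monotonicity and for large $c$, the process $e^{-ct}\norm{u-\tilde u}^2$ is bounded above by a local martingale starting at $0$. This local martingale is non-negative and therefore vanishes. So $u=\tilde u$.

Put $\Xi(t)=1+\sup_{s\le t}\norm{u(s)}^2+\int_0^t\cJ(u)\dd s$. For $a\le t\le a+\delta$, It\^o's formula and $\langle Au,u\rangle\ge\cJ(u)$ give
\[
\Xi(t)\lesssim\Xi(a)+\delta\,\Xi(t)+\sup_{a\le s\le t}\Big|\int_a^s(u,\mathrm dM)\Big|.
\]
The quadratic variation of the last integral up to time $t$ is $\lesssim\delta\,\Xi(t)^2$. Let $\rho$ be the first time at which $\Xi$ reaches $\Xi(a)+L$, capped at $\min(a+\delta,T)$. The scalar Burkholder--Davis--Gundy inequality gives
\[
\E\big[\Xi(\rho)^{q/2}\big]\lesssim\E\big[\Xi(a)^{q/2}\big]+(\delta^{q/2}+\delta^{q/4})\,\E\big[\Xi(\rho)^{q/2}\big].
\]
We fix $\delta$ small, absorb the last term and let $L\to\infty$. Finitely many such steps prove \eqref{eq:weak}.

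\emph{Step 2: the pressure.} By (F5) and $L^p$-duality, there is a mean-value free $\pdet(t)\in L^{p'}_x$ such that
\[
\int_\cO\pdet f\dd x=\int_\cO S(\varepsilon u):\nabla^2\mathcal Nf\dd x
\]
for all mean-value free $f\in L^p_x$. It depends linearly and boundedly on $S(\varepsilon u)$, so $\norm{\pdet}_{L^{p'}_x}^{p'}\lesssim1+\cJ(u)$ by \eqref{eq:growth}. The choice $f=\Div\xi$ produces the first term in \eqref{eq:pi}.

Next let $\mathcal K=\cI(\mathcal PG(u))$ and $\psto=\partial_t\mathcal K$. By (F4), $\nabla\mathcal K=\Pi^\perp\cI(G(u))$. Hence the second term in \eqref{eq:pi} equals
\[
\int_I\int_\cO\nabla\mathcal K\cdot\partial_t\xi\dd x\dd t=-\int_I\int_\cO\mathcal K\,\partial_t\Div\xi\dd x\dd t=\langle\psto,\Div\xi\rangle.
\]
Lemmas~\ref{lem:besov}(b) and~\ref{lem:osc} with $E=W^{1,2}_x$ show that
\[
\E\norm{\psto}_{B^{-1/2}_{\Phi_2,\infty}W^{1,2}_x}^q\lesssim1+\E\sup_{t\in I}\norm{u(t)}^q.
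\]
Now \eqref{eq:pressure} follows from \eqref{eq:weak}. Finally, \eqref{eq:pi} determines $\nabla\pi$, and the mean value condition then determines $\pi$. \qed

\section{From weak to strong solutions}\label{sec:strong}

\subsection{Strong solutions}
\begin{definition}
A weak solution is strong if $Au\in L^2_\omega L^2_tH$.
\end{definition}
In this case \eqref{eq:u} holds in $H$, and $w\in W^{1,2}_tH$ with $\partial_tw=-Au$. In particular,
\begin{equation}\label{eq:w}
\norm{w(t+h)-w(t)}^2\le h\norm{Au}_{L^2_tH}^2.
\end{equation}

\subsection{The conditions on the noise}
\begin{assumption}\label{ass:strong}
For all $v\in X$ we have $\sum_j\norm{\varepsilon\Pi g_j(\cdot,v)}_{L^p_x}^2\lesssim1+\norm{\varepsilon v}_{L^p_x}^2$.
\end{assumption}
Let $p\ge2$. If this assumption and \eqref{eq:bc} hold, then
\begin{equation}\label{eq:b}
\norm{b(t)}_{\ell^2(X)}^p\lesssim1+\cJ\big(u(t)\big)\quad\text{almost everywhere,}
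\end{equation}
and so $M$ is a continuous local martingale in $X$.

The next lemma is the ``only if'' part of Theorem~\ref{thm:strong}. It also allows us to state Theorem~\ref{thm:gradient} without a boundary condition. The idea that the trace of $M$ has no quadratic variation appears in \cite{NS26}.

\begin{lemma}\label{lem:trace}
Let $p\ge2$ and let Assumption~\ref{ass:strong} hold. Then every strong solution satisfies \eqref{eq:bc}.
\end{lemma}
\begin{proof}
By (F1), $b$ has paths in $L^2_t\ell^2(W^{1,p}_x)$. Hence $M$ is a continuous local martingale in $W^{1,2}_x$, and $w\in L^2_tW^{1,2}_x$ almost surely. Fix $\phi\in L^2(\partial\cO)$ and let $N=\int_{\partial\cO}M\cdot\phi$. Since $u$ has zero trace, $N=-\int_{\partial\cO}w\cdot\phi$ for almost every $t$. By (F3) and the continuity of translations, almost surely
\[
\frac1h\int_0^{T-h}\abs{\tau_hN}^2\dd t\lesssim\norm\phi_{L^2(\partial\cO)}^2\norm{\partial_tw}_{L^2_tH}\norm{\tau_hw}_{L^2_tW^{1,2}_x}\to0\quad\text{as }h\to0.
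\]
The left side equals $\int_0^1\mathcal Q_h(\theta)\dd\theta$, where $\mathcal Q_h(\theta)$ is the sum of the squared increments of $N$ along the grid $h(\theta+\mathbb N_0)\cap\bar I$. For each $\theta$, this sum converges in probability to the quadratic variation $[N]_T$. Therefore
\[
\E\min(1,[N]_T)=\lim_{h\to0}\E\int_0^1\min\big(1,\mathcal Q_h(\theta)\big)\dd\theta=0.
\]
So $[N]_T=\int_I\sum_j\big(\int_{\partial\cO}b_j\cdot\phi\big)^2\dd t$ vanishes almost surely. Letting $\phi$ run through a countable dense set, we find that each $b_j$ has zero trace almost everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strong}}
It remains to deduce \eqref{eq:strong} from \eqref{eq:bc}. Put $\Sigma=\norm b_{L^2_t\ell^2(X)}^p$. By \eqref{eq:b} and $p\ge2$ we have $\Sigma\lesssim1+\int_I\cJ(u)\dd t$. Also $\norm{u_0}^2\lesssim1+\cJ(u_0)$. Hence \eqref{eq:weak} with the exponent $2q$ gives
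\begin{equation}\label{eq:Sigma}
\E[\Sigma^q]\lesssim1+\E\big[\cJ(u_0)^q\big].
\end{equation}

\emph{Step 1: the moving average.} For $\lambda\in\mathbb N$ define
\[
y(t)=M(t)+e^{-\lambda t}u_0+\lambda\int_0^te^{-\lambda(t-s)}w(s)\dd s,\qquad z=u-y.
\]
Since $w$ has paths in $L^p_tX$, the process $y$ is adapted and continuous in $X$. It satisfies
\begin{equation}\label{eq:yz}
\dd y=\lambda z\dd t+\dd M,\quad y(0)=u_0,\qquad\partial_tz+\lambda z=-Au,\quad z(0)=0.
\end{equation}
It\^o's formula (S2) gives
\[
\cJ\big(y(t)\big)=\cJ(u_0)+\lambda\int_0^t\langle Ay,z\rangle\dd s+N(t)+C(t),
\]
where
\[
N(t)=\sum_j\int_0^t\langle Ay,b_j\rangle\dd\beta^j,\qquad C(t)=\frac12\sum_j\int_0^tD^2\cJ(y)[b_j,b_j]\dd s.
\]
We have $z\in L^p_tX$ and $\partial_tz\in L^{p'}_tX'$ almost surely, so we may test the equation for $z$ with $z$. As $A$ is monotone and $z=u-y$,
\[
\langle Ay,z\rangle\le\langle Au,z\rangle=-\frac12\frac{\mathrm d}{\mathrm dt}\norm z^2-\lambda\norm z^2.
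\]
Combining the two formulas, we arrive at
\begin{equation}\label{eq:key}
\cJ\big(y(t)\big)+\frac\lambda2\norm{z(t)}^2+\int_0^t\norm{\lambda z}^2\dd s\le\cJ(u_0)+N(t)+C(t).
\end{equation}

\emph{Step 2: moments.} Let
\[
\Lambda_\lambda(t)=1+\sup_{s\le t}\cJ\big(y(s)\big)+\lambda\sup_{s\le t}\norm{z(s)}^2+\int_0^t\norm{\lambda z}^2\dd s.
\]
By \eqref{eq:growth}, \eqref{eq:hessian} and Young's inequality, for every $\delta>0$,
\begin{align*}
[N]_t^{1/2}+C(t)&\lesssim\Lambda_\lambda(t)^{1-1/p}\Sigma^{1/p}+\Lambda_\lambda(t)^{1-2/p}\Sigma^{2/p}\\
&\le\delta\Lambda_\lambda(t)+c_\delta\Sigma.
\end{align*}
Let $\rho$ be the first time at which the continuous process $\Lambda_\lambda$ reaches $\Lambda_\lambda(0)+L$, capped at $T$. Then \eqref{eq:key} and the scalar Burkholder--Davis--Gundy inequality give
\[
\E\big[\Lambda_\lambda(\rho)^q\big]\lesssim1+\E\big[\cJ(u_0)^q\big]+\delta^q\,\E\big[\Lambda_\lambda(\rho)^q\big]+c_\delta^q\,\E[\Sigma^q].
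\]
All terms are finite and no constant depends on $\lambda$ or $L$. We absorb, let $L\to\infty$ and use \eqref{eq:Sigma}. By Fatou's lemma, $\Lambda=\liminf_{\lambda\to\infty}\Lambda_\lambda(T)$ satisfies
\[
\E[\Lambda^q]\lesssim1+\E\big[\cJ(u_0)^q\big].
\]

\emph{Step 3: the limit.} Fix $\omega$ with $\Lambda<\infty$ and a subsequence along which $\Lambda_\lambda(T)\to\Lambda$. Then $z\to0$ in $C(\bar I;H)$. For each $t$, the sequence $y(t)$ is bounded in $X$, so it converges weakly in $X$ to $u(t)$. Convexity of $\cJ$ gives $\cJ(u(t))\le\Lambda$.

Along a further subsequence, $\lambda z$ converges weakly in $L^2_tH$ to some $f$ with $\norm f_{L^2_tH}^2\le\Lambda$. By \eqref{eq:yz} we have $z(t)+\int_0^t\lambda z\dd s=-\int_0^tAu\dd s$ for all $t$. Passing to the limit gives $f=-Au$. Thus
\[
\sup_{t\in I}\cJ\big(u(t)\big)+\norm{Au}_{L^2_tH}^2\le2\Lambda\quad\text{almost surely.}
\]
This proves \eqref{eq:strong}, and in particular the solution is strong. \qed

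\section{Regularity in time of strong solutions}\label{sec:temporal}

\subsection{The velocity}
\begin{proof}[Proof of Theorem~\ref{thm:velocity}]
Write $u=w+M$. By \eqref{eq:w}, the embedding $L^\infty_t\hookrightarrow L^{\Phi_2}_t$ and Lemma~\ref{lem:besov}(a), almost surely
\[
\norm u_{B^{1/2}_{\Phi_2,\infty}H}\lesssim\norm{u_0}+\norm{Au}_{L^2_tH}+\Osc_H(M).
\]
We take the norm in $L^2_\omega$ and apply Lemma~\ref{lem:osc}, in which $\sigma\lesssim1+\sup_t\norm{u(t)}$ by Assumption~\ref{ass:weak}.
\end{proof}

\subsection{The non-linear gradient}
\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
Let $\Theta=1+\esssup_t\cJ(u(t))$. By Lemma~\ref{lem:trace}, $M$ takes values in $X$ and \eqref{eq:b} holds. Lemma~\ref{lem:osc} with $E=X$ and $q=p$ gives
\begin{equation}\label{eq:OscX}
\E\big[\Osc_X(M)^p\big]\lesssim\E[\Theta].
\end{equation}
The rest is pathwise. In \eqref{eq:pointwise} choose $P=\varepsilon u(t+h)$, $Q=\varepsilon u(t)$ and $R=\varepsilon\tau_hM(t)$. Then $P-Q-R=\varepsilon\tau_hw(t)$, and $\tau_hw(t)\in X$ for almost every $t$. We integrate over $(0,T-h)\times\cO$ and apply H\"older's inequality to the last term:
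\[
\norm{\tau_hV(\varepsilon u)}_{L^2_tL^2_x}^2\le c_1\int_0^{T-h}(\tau_hAu,\tau_hw)\dd t+c\,\Theta^{1-2/p}\norm{\tau_hM}_{L^p_tX}^2.
\]
Since $\tau_hAu=-\partial_t\tau_hw$, the integral is at most $\frac12\norm{w(h)-w(0)}^2$. By \eqref{eq:w} this is at most $\frac h2\norm{Au}_{L^2_tH}^2$. By Lemma~\ref{lem:besov}(a) and Young's inequality, the last term is $\lesssim h\big(\Theta+\Osc_X(M)^p\big)$. Finally, $\norm{V(\varepsilon u)}_{L^2_tL^2_x}^2\lesssim\Theta$ by \eqref{eq:growth}. Altogether,
\[
\norm{V(\varepsilon u)}_{B^{1/2}_{2,\infty}L^2_x}^2\lesssim\norm{Au}_{L^2_tH}^2+\Theta+\Osc_X(M)^p.
\]
Taking expectations and using \eqref{eq:OscX} completes the proof.
\end{proof}

\appendix
\section{Oscillations and Besov norms}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:besov}]
(a) Since $f(0)=0$, we have $\norm{f(t)}_E\le\osc_0f(t)$. If $h_{k+1}<h\le h_k$, then $t$ and $t+h$ lie in equal or adjacent intervals of level $k$. Hence
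\[
\norm{\tau_hf(t)}_E\le\osc_kf(t)+\osc_kf(t+h).
\]
Taking norms in $L^{\Phi_2}$ gives $\norm{\tau_hf}_{L^{\Phi_2}_tE}\le2(2h)^{1/2}\Osc_E(f)$.

(b) Write $\norm\cdot_*$ for the norm of $L^{\Phi_2^*}_tE'$. For a step function $\zeta$ with the value $\zeta_i\in E'$ on $I_{k,i}$, put
\[
\ell(\zeta)=\sum_i\big\langle\zeta_i,f((i+1)h_k)-f(ih_k)\big\rangle.
\]
Refining the partition does not change $\ell(\zeta)$. By H\"older's inequality in Orlicz spaces,
\begin{equation}\label{eq:step}
\abs{\ell(\zeta)}\le\frac1{h_k}\int_I\norm\zeta_{E'}\osc_kf\dd t\le2h_k^{-1/2}\Osc_E(f)\norm\zeta_*.
\end{equation}
Let $\xi\in B^{1/2}_{\Phi_2^*,1}E'$, and let $\xi_k$ be the step function formed by its averages over the intervals $I_{k,i}$. Jensen's and Minkowski's inequalities give $\norm{\xi_0}_*\le\norm\xi_*$ and
\[
\norm{\xi-\xi_k}_*\le\frac2{h_k}\int_0^{h_k}\norm{\tau_h\xi}_*\dd h.
\]
Since $\sum_{k:h_k>h}h_k^{-3/2}\lesssim h^{-3/2}$, it follows that
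\[
\sum_{k\ge0}h_k^{-1/2}\norm{\xi-\xi_k}_*\lesssim\int_Ih^{-1/2}\norm{\tau_h\xi}_*\frac{\mathrm dh}h.
\]
We apply \eqref{eq:step} to $\xi_0$ and to the differences $\xi_{k+1}-\xi_k$. This shows that $\lim_k\ell(\xi_k)$ exists and defines a linear functional of $\xi$ with
\[
\Big|\lim_k\ell(\xi_k)\Big|\lesssim\Osc_E(f)\,\norm\xi_{B^{1/2}_{\Phi_2^*,1}E'}.
\]
For $\xi\in C^\infty_0(I;E')$, summation by parts shows that the limit equals $-\int_I\langle\partial_t\xi,f\rangle\dd t$. So this functional extends $\partial_tf$.
\end{proof}

\begin{thebibliography}{BNVW08}
\small

\bibitem[AG94]{AG94} C.~Amrouche and V.~Girault, \emph{Decomposition of vector spaces and application to the Stokes problem in arbitrary dimension}, Czechoslovak Math. J. 44 (1994), 109--140.

\bibitem[BR13]{BR13} V.~Barbu and M.~R\"ockner, \emph{Stochastic variational inequalities and applications to the total variation flow perturbed by linear multiplicative noise}, Arch. Ration. Mech. Anal. 209 (2013), 797--834.

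\bibitem[BDM14]{BDM14} V.~B\"ogelein, F.~Duzaar and P.~Marcellini, \emph{Existence of evolutionary variational solutions via the calculus of variations}, J. Differential Equations 256 (2014), 3912--3942.

\bibitem[Bre15]{Bre15} D.~Breit, \emph{Existence theory for stochastic power law fluids}, J. Math. Fluid Mech. 17 (2015), 295--326.

\bibitem[BH16]{BH16} D.~Breit and M.~Hofmanov\'a, \emph{On time regularity of stochastic evolution equations with monotone coefficients}, C. R. Math. Acad. Sci. Paris 354 (2016), 33--37.

\bibitem[BNVW08]{BNVW08} Z.~Brze\'zniak, J.~van Neerven, M.~Veraar and L.~Weis, \emph{It\^o's formula in UMD Banach spaces and regularity of solutions of the Zakai equation}, J. Differential Equations 245 (2008), 30--58.

\bibitem[Cie93]{Cie93} Z.~Ciesielski, \emph{Orlicz spaces, spline systems, and Brownian motion}, Constr. Approx. 9 (1993), 191--208.

\bibitem[Gal11]{Gal11} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

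\bibitem[Ges12]{Ges12} B.~Gess, \emph{Strong solutions for stochastic partial differential equations of gradient type}, J. Funct. Anal. 263 (2012), 2355--2383.

\bibitem[Gri85]{Gri85} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem[HV08]{HV08} T.~Hyt\"onen and M.~Veraar, \emph{On Besov regularity of Brownian motions in infinite dimensions}, Probab. Math. Statist. 28 (2008), 143--162.

\bibitem[KR81]{KR81} N.~V.~Krylov and B.~L.~Rozovskii, \emph{Stochastic evolution equations}, J. Soviet Math. 16 (1981), 1233--1277.

\bibitem[Lan81]{Lan81} R.~Landes, \emph{On the existence of weak solutions for quasilinear parabolic initial-boundary value problems}, Proc. Roy. Soc. Edinburgh Sect. A 89 (1981), 217--237.

\bibitem[LW23]{LW23} K.-N.~Le and J.~Wichmann, \emph{A class of space-time discretizations for the stochastic $p$-Stokes system}, arXiv:2307.13253.

\bibitem[Len77]{Len77} E.~Lenglart, \emph{Relation de domination entre deux processus}, Ann. Inst. H. Poincar\'e Sect. B 13 (1977), 171--179.

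\bibitem[LR15]{LR15} W.~Liu and M.~R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.

\bibitem[NS26]{NS26} \emph{Non-existence of strong solutions to the 2D stochastic Navier--Stokes equations with no-slip boundary}, preprint, arXiv:2612.31331 (2026).

\bibitem[OV20]{OV20} M.~Ondrej\'at and M.~Veraar, \emph{On temporal regularity of stochastic convolutions in $2$-smooth Banach spaces}, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020), 1792--1808.

\bibitem[Sei10]{Sei10} J.~Seidler, \emph{Exponential estimates for stochastic convolutions in $2$-smooth Banach spaces}, Electron. J. Probab. 15 (2010), 1556--1573.

\bibitem[Wic21]{Wic21} J.~Wichmann, \emph{On temporal regularity for strong solutions to stochastic $p$-Laplace systems}, arXiv:2111.09601.

\bibitem[Wic22]{Wic22} J.~Wichmann, \emph{Temporal regularity of symmetric stochastic $p$-Stokes systems}, arXiv:2209.02796. All references are to the arXiv text.

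\bibitem[You36]{You36} L.~C.~Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936), 251--282.

\end{thebibliography}

\end{document}
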